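\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{{\textrm{-}\mathrm{Mod}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\OA}{\mathrm{OA}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\C}{\mathscr{C}}
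\newcommand{\K}{\mathscr{K}}
\newcommand{\ob}[1]{\langle #1 \rangle}
\newcommand{\sch}{\mathsf{s}}

\title[Dold--Kan correspondence for finite sets]{The Dold--Kan correspondence for finite sets and the quiver of the full transformation monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li gave a Dold--Kan correspondence over any commutative ring for four of the five categories attached to Cameron's highly homogeneous structures, and a refined version in characteristic $0$. We remove both restrictions. Over any commutative ring, modules over the remaining category $\FA$ of nonempty finite sets are equivalent to modules over the category of surjections with an equivariant differential satisfying one further relation.

Over a field of arbitrary characteristic, we split the cyclic and separation categories into regular and singular parts with explicit presentations, and we determine the quiver of $\FA$ in terms of the symmetric groups. This yields the quiver of the full transformation monoid, answering a question recorded by Steinberg. In characteristic $0$ we also compute $\Ext^2$ between all irreducible modules, and hence the number of relations between any two vertices.
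\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Cameron \cite{Ca76} showed that there are essentially five countable highly homogeneous structures: the pure set, and the dense linear order, betweenness relation, cyclic order and separation relation. Their finite subsets and relation-preserving maps form categories
\[
\FA, \ \OA, \ \BA, \ \CA, \ \SA .
\]
Here $\OA$ is the simplex category, whose modules are complexes by the Dold--Kan correspondence. Li \cite{Li} extended this correspondence to $\BA$, $\CA$ and $\SA$ over any commutative ring. The same paper classifies the irreducible modules of all five categories over any field, and in characteristic $0$ it separates a regular part from a singular part.

This leaves three questions. The first is the correspondence for $\FA$, which is excluded from \cite[Theorem 1.1]{Li}. Abstract Morita equivalences are available from the work of Powell \cite{Po24} and Warg \cite{Warg}, but one wants to know the operators on the normalized module and all relations between them. The later framework of \cite{Li2} requires projective standard modules, which $\FA$ does not have. The second question is what becomes of the regular--singular decomposition in positive characteristic. The third is the structure of the regular part of $\FA$, which \cite[Theorem 6.8]{Li} describes only as an inverse category.

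The third question is older than it looks, because it contains the problem of finding the quiver of the algebra of the full transformation monoid $T_\ell$ on $\ell$ points. Putcha \cite{Put} computed the quiver of $\mathbb{C}T_\ell$ for $\ell \leqslant 4$, Ringel \cite{Rin} found the relations for $\ell = 4$, and Steinberg \cite{St} records the general quiver as an open question. In this paper we address all three questions.

\subsection{Notations}

For $n \geqslant 0$ put $[n] = \{1, \ldots, n\}$ and $\ob{n} = \{0, 1, \ldots, n\}$. The category $\FA$ consists of nonempty finite sets and all maps, and $\OA$ consists of the order-preserving maps between the sets $\ob{n}$. Adjoining to $\OA$ the order reversals, the rotations, or both, gives the subcategories $\BA$, $\CA$ and $\SA$ of $\FA$. Let $\partial_i: \ob{n-1} \to \ob{n}$ be the order-preserving injection missing $i$.

Let $\FS$ be the category of the sets $[n]$, $n \geqslant 0$, and surjections. We write $\tau_i$ for the transposition $(i \ \, i+1)$, and $\sigma_i: [n] \to [n-1]$ for the order-preserving surjection identifying $i$ and $i+1$.

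Let $k$ be a commutative ring. Let $c_i: \ob{n} \to \ob{n}$ send $i$ to $0$ and fix the other points. The $c_i$ are commuting idempotents, and the \emph{normalization} of an $\FA$-module $V$ is
\[
N_n V = e_n V\ob{n}, \qquad e_n = (1 - c_1) \cdots (1 - c_n).
\]

Now let $k$ be a field of characteristic $p \geqslant 0$. The \emph{standard module} $\Delta_n$ is the quotient of $k\FA([n], -)$ by the span of the non-injective maps, and $\Delta_0$ is the constant functor. For a $kS_n$-module $D$ put $\Delta(D) = \Delta_n \otimes_{kS_n} D$. The irreducible $\FA$-modules are the tops $L(D)$ of the $\Delta(D)$ with $n \geqslant 1$ and $D \in \Irr(S_n)$; see \cite[Theorem 5.10]{Li}. One calls $D$ \emph{singular} if $D \cong \sgn_n$, and \emph{regular} otherwise.

For $E \in \Irr(S_{n-1})$, the maps $[n] \to [n]/ab$ collapsing a pair $\{a,b\}$ define a $kS_n$-module
\[
\Theta(E) = \coker \Big( \Delta(E)[n] \longrightarrow \bigoplus_{\{a,b\}} \Delta(E)([n]/ab) \Big).
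\]
The source is $\Ind_{S_{n-1}}^{S_n} E$ and the target is $\Ind_{S_{n-2} \times S_2}^{S_n} (\Res E \boxtimes k)$. Finally, we call $E \in \Irr(S_m)$ \emph{exceptional} in the following two cases:
\begin{itemize}
\item $p \neq 2$, $m \geqslant 2$, and $E$ is trivial;
\item $p = 2$, $m \geqslant 3$ is odd, and $E \cong k^m / k(1, \ldots, 1)$.
\end{itemize}
Exceptional modules are regular.

\subsection{Main results}

We begin with the missing Dold--Kan correspondence.

\begin{theorem}[Theorem \ref{presentation}] \label{main DK}
Let $k$ be a commutative ring. Normalization is an equivalence from $\FA \Mod$ to the category of $\FS$-modules $M = (M_n)_{n \geqslant 0}$ equipped with linear maps $d: M_n \to M_{n+1}$ such that
\begin{equation} \label{relations}
d^2 = 0, \qquad d \tau_i = \tau_{i+1} d, \qquad d \sigma_1 + (\sigma_1 - \sigma_2 + \sigma_1 \tau_2)\, d = -(1 + \tau_1),
\end{equation}
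the last relation being imposed on $M_n$ for $n \geqslant 2$.
\end{theorem}

\begin{remark}
The $\FS$-structure on $NV$ is Pirashvili's cross-effect construction for pointed sets \cite{Pir}. The projective modules representing the functors $N_n$ are those of Powell \cite{Po24}, who also determined the operations that raise the degree. Our contribution is the complete presentation \eqref{relations}.
\end{remark}

The categories $\OA$ and $\BA$ are described over any ring by the classical correspondence and by \cite[Corollary 4.11]{Li}. For $\CA$ and $\SA$ we derive complete presentations from the Dwyer--Kan theorem in Proposition \ref{cyclic presentation}. They lead to a refined correspondence over every field. Let $p_n$ be the largest power of $p$ dividing $n$, with $p_n = 1$ if $p = 0$.

\begin{theorem} \label{main cyclic}
Let $k$ be any field, and let $\C$ be $\CA$ or $\SA$. Then
\[
\C \Mod \simeq \K^{\mathrm{sing}} \Mod \times \prod_{n \geqslant 2} R_n \Mod .
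\]
Here $R_n = k[\kappa, (1-\kappa)^{-1}]/(\kappa^n - 1)$, except that for $\SA$ and $n \geqslant 3$ one adjoins an involution inverting $\kappa$. The category $\K^{\mathrm{sing}}$ is as follows.
\begin{enumerate}
\item For $\CA$, it has vertices $n \geqslant 0$, arrows $d: n \to n+1$ for $n \geqslant 0$ and $b: n \to n-1$ for $n \geqslant 2$, and relations
\begin{equation} \label{biserial}
b^2 = d^2 = 0, \qquad (db)^{p_n} + (bd)^{p_{n+1}} = 0 \quad \text{at the vertex } n \geqslant 1 .
\end{equation}
\item For $\SA$ and $p \neq 2$, it has vertices $(0,+)$, $(1,-)$ and $(n, \pm)$ for $n \geqslant 2$, arrows $d: (n, \epsilon) \to (n+1, -\epsilon)$ and $b: (n, \epsilon) \to (n-1, \epsilon)$, and relations \eqref{biserial}.
\item For $\SA$ and $p = 2$, it is obtained from (1) by adding a loop $y$ at each vertex $n \geqslant 2$ and the relations $y^2 = 1$, $yb = by$, $dy = (1 + bd + db)yd$, where $y = 1$ at the vertices $0$ and $1$.
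\end{enumerate}
A path using an arrow or vertex that does not exist is read as zero.
\end{theorem}

\begin{remark}
These statements also correct two points in the March 2026 version of \cite{Li}. The relation $\mathbf{s}_{n+1}\mathbf{d}_{n+1} = \Psi_n$ in its Theorem 1.1 cannot hold, since together with $\mathbf{d}_{n+1}\mathbf{d}_n = 0$ it would force $\mathbf{d}_n = 0$. In its Theorem 6.4, the relation $\mathbf{s}_n \mathbf{d}_n = 0$ should be the mixed complex relation $bd + db = 0$, and the singular quiver of $\SA$ is connected.
\end{remark}

For $\FA$ we determine the quiver in every characteristic.

\begin{theorem} \label{main quiver}
Let $k$ be any field, $D \in \Irr(S_n)$ and $E \in \Irr(S_m)$. The dimension of $\Ext^1_{k\FA}(L(D), L(E))$ is
\begin{enumerate}
\item $1$, if $m = n+1$ and both $D$ and $E$ are singular;
\item $\dim \Ext^1_{kS_n}(D, E)$, if $m = n$ and $D$ is regular;
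\item $\dim \Hom_{kS_n}(D, \Theta(E))$, if $m = n-1$, except that $1$ is subtracted when $p = 2$, $D$ is trivial and $E$ is exceptional;
\item $1$, if $m = n-2$, $D$ is trivial and $E$ is exceptional;
\item $0$ in all other cases.
\end{enumerate}
The quiver of $kT_\ell$ is given by the same list with $m, n \leqslant \ell$, except that for $n = \ell$ case (2) applies to every $D$ and nothing is subtracted in case (3).
\end{theorem}

By case (2), a description for $p > 0$ has to involve the modular representation theory of $S_n$. In characteristic $0$ the answer is purely combinatorial, and we can count the relations too. Write $S^\lambda$ for the Specht module, $L_\lambda = L(S^\lambda)$, and $\sch_\lambda$, $\sch_{\lambda/\nu}$ for Schur functions.

\begin{theorem} \label{main relations}
Let $k$ have characteristic $0$, and let $\lambda \vdash n$ and $\mu \vdash m$. The quiver of $\FA$ has exactly the following arrows:
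\begin{itemize}
\item one arrow $(1^n) \to (1^{n+1})$ for $n \geqslant 1$, and one arrow $(n) \to (n-2)$ for $n \geqslant 4$;
\item for $m = n-1$ and $\lambda \neq (1^n)$, as many arrows $\lambda \to \mu$ as the coefficient of $\sch_\lambda$ in $\sch_2\, \sch_{\mu/1} - \sch_1 \sch_\mu$.
\end{itemize}
The dimension of $\Ext^2_{k\FA}(L_\lambda, L_\mu)$ is
\begin{enumerate}
\item $1$, if $(\lambda, \mu) = ((1^n), (1^{n+2}))$;
\item for $m = n-2$, the coefficient of $\sch_\lambda$ in
\[
\sch_{31}\, \sch_{\mu/2} + (\sch_4 + \sch_{22})\, \sch_{\mu/11} - \sch_3\, \sch_{\mu/1} + \varepsilon_\mu,
\]
where $\varepsilon_{(m)} = \sch_{(n)}$, $\varepsilon_{(1^m)} = \sch_{(3, 1^{m-1})}$, and $\varepsilon_\mu = 0$ otherwise;
\item $1$, if $m = n-3$ and $(\lambda, \mu)$ is one of
\[
((m+1, 2), (m)) \text{ with } m \geqslant 2, \quad ((m+3), (m-1, 1)) \text{ with } m \geqslant 3, \quad ((3,3), (2,1));
\]
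\item $0$ in all other cases.
\end{enumerate}
The same statements hold for $kT_\ell$ when $m, n \leqslant \ell$. In particular, the basic algebra of $kT_\ell$ is not quadratic for $\ell \geqslant 6$.
\end{theorem}

\begin{remark}
Both proofs reduce to certain spaces $H_{n,m}$. Up to sign twists, these are the multilinear parts of $H_1(\mathfrak{f}; \mathfrak{f}^{\otimes m})$ for a free Lie algebra $\mathfrak{f}$. The link between $\FA$ and Lie algebra homology appears in work of Ryba \cite{Ryba} and Powell \cite{PoK}. The same spaces govern configuration spaces of wedges of spheres, where Gadish and Hainaut \cite{GH} computed special cases; see also \cite{CW}. Over $\mathbb{Q}$, Powell \cite{Po25} computed them for $n = m+2$, confirming a conjecture of \cite{GH}. So the characteristic $0$ case of Proposition \ref{gap two} is his. We give a short proof valid in all characteristics, and then treat $n = m+3$.

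Our results on $\Ext^2$ are limited to characteristic $0$. They give the number and position of the relations in a minimal presentation, not their coefficients. Explicit relations are those of Theorem \ref{main DK}, for a Morita equivalent category.
\end{remark}

\subsection{Organization and conventions}

Section 2 contains the presentations over commutative rings. In Section 3 we compute extensions between standard modules of $\FA$. Theorems \ref{main cyclic}, \ref{main quiver} and \ref{main relations} are proved in Section 4.

Modules are covariant functors to $k \Mod$, and $fg$ means that $g$ is applied first. Unadorned $\Hom$ and $\Ext$ are taken in $\FA \Mod$. We use without comment that irreducible $kS_n$-modules are self-dual and absolutely irreducible.

\section{Normalization}

In this section $k$ is a commutative ring.

\subsection{$\FA$}

Define a $k$-linear category $\K$ with objects $n \geqslant 0$ by
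\[
\K(m,n) = e_n \, k\FA(\ob{m}, \ob{n}) \, e_m .
\]

\begin{lemma} \label{Morita}
The projection $N_n V \to V\ob{n} / \sum_{i=1}^n \im \partial_i$ is an isomorphism, and $N: \FA \Mod \to \K \Mod$ is an equivalence.
\end{lemma}

\begin{proof}
The kernel of $e_n$ on $V\ob{n}$ is $\sum_i \im c_i$. Since $c_i$ factors through $\partial_i$ and $c_i \partial_i = \partial_i$, we have $\im c_i = \im \partial_i$. This proves the first claim. By induction on $n$ it also shows that $NV = 0$ implies $V = 0$. The finitely generated projective modules $k\FA(\ob{n}, -)e_n$, which represent the $N_n$, are therefore generators, and Morita theory applies.
\end{proof}

For a surjection $f: [m] \to [n]$, let $f_+: \ob{m} \to \ob{n}$ be its extension fixing $0$. Put $\mathbf{f} = f_+ e_m$ and $\mathbf{d} = e_{m+1} \partial_0 e_m$.

\begin{lemma} \label{basis}
The rule $f \mapsto \mathbf{f}$ is a functor $\FS \to \K$. The elements $\mathbf{f}$ with $f \in \FS([m], [n])$ and $\mathbf{g}\mathbf{d}$ with $g \in \FS([m+1], [n])$ form a basis of $\K(m,n)$.
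\end{lemma}

\begin{proof}
Let $W$ be free on symbols $\underline{0}, \ldots, \underline{n}$. Identify $k\FA(\ob{m}, \ob{n})$ with $W^{\otimes (m+1)}$ by sending $h$ to the word $\underline{h(0)} \cdots \underline{h(m)}$. Postcomposition acts on every letter, and
\[
h e_m = \underline{h(0)} \, \big(\underline{h(1)} - \underline{h(0)}\big) \cdots \big(\underline{h(m)} - \underline{h(0)}\big).
\]
We pass to the basis $x_0 = \underline{0}$, $x_i = \underline{i} - \underline{0}$ of $W$. By the formula, $k\FA(\ob{m}, \ob{n}) e_m$ has as a basis the words $x_{j_0} \cdots x_{j_m}$ with $j_1, \ldots, j_m \geqslant 1$. The map $c_i$ kills $x_i$ and fixes the other letters. So $e_n$ fixes the words containing all of $x_1, \ldots, x_n$ and kills the others. Hence $\K(m,n)$ has a basis consisting of the words
\[
x_0 x_{f(1)} \cdots x_{f(m)}, \qquad x_{g(1)} \cdots x_{g(m+1)},
\]
with $f$ and $g$ surjections onto $[n]$.

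The first word is $\mathbf{f}$. Left multiplication by $\mathbf{f}$ in $\K$ is the substitution $x_0 \mapsto x_0$, $x_i \mapsto x_{f(i)}$, which gives functoriality. Left multiplication by $\mathbf{d}$ is the substitution
\begin{equation} \label{substitution}
x_0 \mapsto x_0 + x_1, \qquad x_i \mapsto x_{i+1} - x_1 \quad (i \geqslant 1),
\end{equation}
followed by deletion of the words that miss one of $x_1, \ldots, x_{n+1}$. Applied to $e_m = x_0 x_1 \cdots x_m$, this gives $\mathbf{d} = x_1 \cdots x_{m+1}$. So the second word is $\mathbf{g}\mathbf{d}$.
\end{proof}

\begin{theorem} \label{presentation}
The category $\K$ is obtained from $k\FS$ by adjoining arrows $d: n \to n+1$ subject to the relations \eqref{relations}. Consequently Theorem \ref{main DK} holds.
\end{theorem}

\begin{proof}
We first check the relations in $\K$. By Lemma \ref{basis}, $\K(n, n+2) = 0$, so $\mathbf{d}^2 = 0$. For a permutation $f$, rule \eqref{substitution} gives $\mathbf{d}\mathbf{f} = x_1 x_{f(1)+1} \cdots x_{f(n)+1}$, which yields the second relation. Applying the rule to $\boldsymbol{\sigma}_1 = x_0 x_1 x_1 x_2 \cdots x_{n-1}$ gives
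\begin{align*}
\mathbf{d} \boldsymbol{\sigma}_1 &= e_n \big( (x_0 + x_1)(x_2 - x_1)(x_2 - x_1)(x_3 - x_1) \cdots (x_n - x_1) \big) \\
&= (- x_1 x_1 x_2 + x_1 x_2 x_2 - x_1 x_2 x_1 - x_0 x_1 x_2 - x_0 x_2 x_1)\, x_3 \cdots x_n .
\end{align*}
The five words are $\boldsymbol{\sigma}_1 \mathbf{d}$, $\boldsymbol{\sigma}_2 \mathbf{d}$, $\boldsymbol{\sigma}_1 \boldsymbol{\tau}_2 \mathbf{d}$, $1$ and $\boldsymbol{\tau}_1$. This is the third relation.

Let $\K'$ be the category defined by the presentation. Every surjection $f$ is a composite of maps $\tau_i$ and $\sigma_1$. By induction on the number of factors, \eqref{relations} gives $df \in k\FS + k\FS\, d$ in $\K'$. Since $d^2 = 0$, it follows that $k\FS + k\FS\, d$ is stable under left multiplication by all generators, and so equals $\K'$. By Lemma \ref{basis}, the functor $\K' \to \K$ carries the spanning family $\{f, gd\}$ to a basis. It is therefore an isomorphism, and Lemma \ref{Morita} finishes the proof.
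\end{proof}

\subsection{$\CA$ and $\SA$}

A $\CA$-module $V$ gives a cyclic module $n \mapsto V\ob{n}$. Its face $\delta_i: \ob{n} \to \ob{n-1}$ is the order-preserving surjection identifying $i$ and $i+1$ if $i < n$, while $\delta_n$ sends $n$ to $0$ and fixes the other points. Its degeneracies are the $\partial_i$ with $i \geqslant 1$, its extra degeneracy is $\partial_0$, and its cyclic operator is the rotation $t: i \mapsto i+1$.

For any cyclic module, let $M_n$ be the quotient of its $n$-th term by the degenerate elements. Let $b$ and $d$ be induced by $\sum_i (-1)^i \delta_i$ and $\partial_0$. The theorem of Dwyer and Kan \cite{DK85} (see also \cite{Get, Warg}) says that this is an equivalence from cyclic modules to graded modules $(M_n)_{n \geqslant 0}$ with operators $b$, $d$ of degrees $-1$, $1$ such that
\begin{equation} \label{Dwyer-Kan}
b^2 = d^2 = 0, \qquad (1 - bd)^{n+1} (1 - db)^n = 1 \quad \text{on } M_n .
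\end{equation}
The Karoubi operator $\kappa = 1 - bd - db = (1-bd)(1-db)$ is then invertible and commutes with $b$ and $d$.

\begin{proposition} \label{cyclic presentation}
The category $\CA \Mod$ is equivalent to the category of graded modules satisfying \eqref{Dwyer-Kan} and $b M_1 = 0$. The category $\SA \Mod$ is equivalent to the category of such modules with an involution $y$ of degree $0$ satisfying
\[
yb = by, \qquad yd = -\kappa^{-1} dy, \qquad y|_{M_0} = 1, \qquad y|_{M_1} = -1 .
\]
\end{proposition}

\begin{proof}
A morphism of the cyclic category is uniquely a rotation followed by an order-preserving map, and the underlying map of sets determines both factors unless it is constant. So $\CA$-modules are the cyclic modules on which the $n+1$ vertex maps $V\ob{n} \to V\ob{0}$ agree for every $n$. Any two vertices of a simplex lie on an edge, so it suffices to ask this for $n = 1$. That is the condition $bM_1 = 0$.

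Let $r$ be the reflection $i \mapsto -i$ of $\ob{n} = \mathbb{Z}/(n+1)$. Conjugation by $r$ preserves $\CA$, and $\SA = \CA \cup r\CA$. The intersection $\CA \cap r\CA$ consists of the maps in $\CA$ that factor through $\ob{0}$ or $\ob{1}$, where $r$ is the identity. So an $\SA$-module is the same as a $\CA$-module $V$ with an involutive isomorphism $r$ onto its twist $f \mapsto V(rfr)$, equal to the identity on $V\ob{0}$ and $V\ob{1}$. Since $V\ob{1} \cong M_1 \oplus M_0$ naturally, the last condition says that $r = 1$ on $M_0$ and $M_1$.

The twist has the same degenerate elements as $V$. We have $r \delta_i r = \delta_{n-i}$ and $r \partial_0 r = \partial_0 t^{-1}$. For $v \in V\ob{n}$, the element $\sum_i (-1)^i \delta_i \partial_0 v$ equals $v - (-1)^n tv$ modulo $\im \partial_0$, and hence $\kappa\, dv = (-1)^n d(tv)$. So the operators of the twist on $M_n$ are $(-1)^n b$ and $(-1)^n \kappa^{-1} d$. By the first part, the isomorphism $r$ amounts to an involution of $M$ with $rbr = (-1)^n b$ and $rdr = (-1)^n \kappa^{-1} d$. Now put $y = (-1)^{n(n+1)/2} r$.
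\end{proof}

\section{Standard modules}

From now on $k$ is a field. Put $L_n = L(\sgn_n)$, so that $L_1 = \Delta_0$. By \cite[Propositions 5.6 and 5.9, Lemma 5.8]{Li}, $\Delta(D) = L(D)$ for regular $D$, and there are exact sequences
\begin{equation} \label{Koszul}
0 \longrightarrow L_{n+1} \longrightarrow \Delta(\sgn_n) \longrightarrow L_n \longrightarrow 0 .
\end{equation}
Here $\Delta(\sgn_n)(X) = \Lambda^n (kX)$, and these sequences splice to the Koszul complex.

\subsection{A two-term complex}

Let $A$ be the Orlik--Solomon algebra of the braid arrangement on $[n]$; see \cite[Chapter 3]{OT}. It is the exterior algebra on symbols $\omega_{ab} = \omega_{ba}$ modulo the Arnold relations $\omega_{ab}\omega_{bc} + \omega_{bc}\omega_{ca} + \omega_{ca}\omega_{ab} = 0$. We have $A = \bigoplus_\pi A_\pi$, where $\pi$ runs over the set partitions of $[n]$ and $A_\pi$ is spanned by the forests whose components are the blocks of $\pi$. The space $A_\pi$ has degree $n - |\pi|$ and is the tensor product of the corresponding spaces for the blocks. The derivation $\partial$ with $\partial \omega_{ab} = 1$ is a differential, and multiplication by any $\omega_{ab}$ is a contracting homotopy.

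\begin{lemma} \label{resolution}
The $kS_n$-modules $\Ext^j(\Delta_n, V)$ are the cohomology of a complex with terms $\bigoplus_{|\pi| = n-j} \Hom_k(A_\pi, V(\pi))$. In particular, for $E \in \Irr(S_m)$,
\[
\Ext^j(\Delta_n, L(E)) = 0 \ \text{ for } j > n-m, \qquad \Ext^1(\Delta_{m+1}, L(E)) \cong \Theta(E).
\]
\end{lemma}

\begin{proof}
View $k\FA(\pi, X)$ as the span of the maps $[n] \to X$ constant on the blocks of $\pi$. Then $\bigoplus_\pi A_\pi \otimes k\FA(\pi, -)$ is an $S_n$-equivariant complex of projective modules with differential $\partial \otimes 1$. Its value on $X$ is the direct sum, over all $f: [n] \to X$, of the subalgebras generated by the $\omega_{ab}$ with $f(a) = f(b)$. This subalgebra is $k$ if $f$ is injective, and is contractible otherwise. So the complex resolves $\Delta_n$. The last claims follow because $L(E)$ vanishes on sets of size less than $m$, and the surjection $\Delta(E) \to L(E)$ is bijective on sets of size $m$.
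\end{proof}

For $V = \Delta_m$ with $0 \leqslant m < n$, a $j$-cochain $\psi$ is a function on forests with $j$ ordered edges in which $m$ distinct components carry the labels $1, \ldots, m$. It is alternating in the edges and satisfies the Arnold relations. Its coboundary is the alternating sum over the deletion of one edge; when a labelled component is cut, one sums over the two ways of placing the label. The group $S_m$ permutes the labels.

Let $U$ denote the union of the unlabelled components. The cochains supported on $|U| \leqslant 1$ form a subcomplex
\[
C^{n-m-1} \longrightarrow C^{n-m},
\]
with $|U| = 1$ on the left and $U = \varnothing$ on the right. Let $H_{n,m}$ be its kernel.

\begin{lemma} \label{two-term}
Let $0 \leqslant m < n$ and let $E$ be a finite dimensional $kS_m$-module. Then $\Ext^*(\Delta_n, \Delta(E))$ is the cohomology of $\Hom_{kS_m}(E^*, C^\bullet)$. So it is concentrated in degrees $n-m-1$ and $n-m$, and
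\[
\Ext^{n-m-1}(\Delta_n, \Delta(E)) \cong \Hom_{kS_m}(E^*, H_{n,m}).
\]
\end{lemma}

\begin{proof}
Since $S_m$ acts freely on injections, the norm map gives $\Delta(E) \cong \Hom_{kS_m}(E^*, \Delta_m)$. Filter the cochains with values in $\Delta_m$ by $|U|$. Cutting a labelled component enlarges $U$, so the associated graded differential only deletes edges inside $U$. Each graded piece is a direct sum of complexes indexed by $U$ and the labelled partition of its complement, and $S_m$ permutes the summands freely. Each summand is a sum of shifted copies of the dual Orlik--Solomon complex of $U$, which is acyclic for $|U| \geqslant 2$. These pieces therefore stay acyclic under $\Hom_{kS_m}(E^*, -)$.
\end{proof}

For $n = m+1$, a cocycle is a function on the injections $[m] \to [m+1]$ that changes sign when one value is altered. Thus $H_{m+1,m} \cong \sgn_{m+1} \boxtimes \sgn_m$, as in \cite[Theorem 5.1]{Li}.

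\begin{lemma} \label{singular target}
We have $\Ext^j(\Delta_n, L_m) = 0$ unless $j = n-m$.
\end{lemma}

\begin{proof}
The case $j > n-m$ is in Lemma \ref{resolution}. For $j < n-m$ we use induction on $m$, starting with Lemma \ref{two-term} for $L_1 = \Delta_0$. By \eqref{Koszul}, the group lies in an exact sequence between $\Ext^{j-1}(\Delta_n, L_{m-1})$ and $\Ext^j(\Delta_n, \Delta(\sgn_{m-1}))$. These vanish by induction and by Lemma \ref{two-term}.
\end{proof}

In the next two subsections each equation involves only a few labels. The other labels sit on isolated points, which we keep fixed and omit from the notation. We often use that any two injections into a strictly larger finite set are connected by changing one value at a time.

\subsection{Cocycles for $n = m+2$}

\begin{proposition} \label{gap two}
Let $E \in \Irr(S_m)$ be regular. Then $\Hom_{kS_m}(E, H_{m+2,m})$ is the one-dimensional trivial $kS_{m+2}$-module if $E$ is exceptional, and is zero otherwise.
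\end{proposition}

\begin{proof}
An element of $C^1$ is a function of a labelled forest with one edge and one unlabelled point. The cocycle condition on $\omega_{ab}\omega_{ac}$ says that its value depends on the edge and the point only through their union. So it is a function $\phi$ on partitions of $[m+2]$ into $m$ labelled blocks, one of which is a triple. The condition on $\omega_{ab}\omega_{cd}$, where $ab$ and $cd$ have labels $i$ and $j$, reads
\begin{equation} \label{four term}
\phi(abc \,|\, d) + \phi(abd \,|\, c) = \phi(a \,|\, bcd) + \phi(b \,|\, acd).
\end{equation}
Here the block labelled $i$ is written first.

Let $F = \{a,b,c,d\}$. Subtracting the equation with $b$ and $c$ exchanged, and then substituting back, we find a scalar $s$ with
\begin{equation} \label{two labels}
\phi(F \setminus x \,|\, x) + \phi(x \,|\, F \setminus x) = s \ \text{ for all } x \in F, \qquad \sum_{x \in F} \phi(F \setminus x \,|\, x) = 2s .
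\end{equation}

Now consider three labels, say $1, 2, 3$, on a set of five points. Let $s_l(x)$ be the scalar attached to the two labels other than $l$ when $l$ sits on $x$. If $T$ is the complement of $\{x,y\}$, three applications of \eqref{two labels} give
\begin{equation} \label{three labels}
\phi(T \,|\, x \,|\, y) + \phi(T \,|\, y \,|\, x) = s_3(y) - s_1(x) + s_2(y).
\end{equation}
The left side is symmetric in $x$ and $y$, so $s_1 + s_2 + s_3$ is a constant $\gamma$. Summing over $x \neq y$ and using \eqref{two labels} gives
\[
2s_3(y) + 2s_2(y) = 4s_3(y) + 4s_2(y) + s_1(y) - \sum_x s_1(x),
\]
that is, $s_1(y) = 2\gamma - \sum_x s_1(x)$. Thus $s_1$ is constant and $6s_1 = 2\gamma$, and likewise for $s_2$ and $s_3$. Summing $\phi(T \,|\, x \,|\, y)$ over all $(x,y)$ in two ways gives $10 s_2 = 10 s_3$, and hence $2s_2 = 2s_3$. We conclude that the scalar $s = s_{ij}$ in \eqref{two labels} does not depend on the positions of the other labels, and that $2s_{ij}$ does not depend on $i$ and $j$.

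\medskip \noindent
\textbf{Case $p \neq 2$.} All $s_{ij}$ equal one scalar $s$. The function $\phi - s/2$ changes sign when the triple exchanges labels with a singleton. These exchanges generate all permutations of the blocks, so $S_m$ acts on $\phi - s/2$ by the sign. Constants satisfy \eqref{four term}. So $H_{m+2,m}$ is the sum of the constants and a sign-isotypic $kS_m$-module, and the claim follows.

\medskip \noindent
\textbf{Case $p = 2$.} The functions depending only on the label of the triple satisfy \eqref{four term}. They form a permutation module $k^m$ on which $S_{m+2}$ acts trivially. By \eqref{two labels} and \eqref{three labels}, $\tau \phi + \phi \in k^m$ for every transposition $\tau$ of labels. So $S_m$ acts trivially on $H_{m+2,m}/k^m$, and since $E$ is nontrivial the space in question is $\Hom_{kS_m}(E, k^m)$. The only proper nonzero submodules of $k^m$ are the constants and the vectors of sum zero, and the latter contain the former exactly when $m$ is even. The claim follows.
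\end{proof}

\subsection{Cocycles for $n = m+3$}

In this subsection $p = 0$ and $m \geqslant 2$. The letters $u, v, w$ denote two-element sets. A function $f$ on the pairs in a set of size $j \geqslant 4$ is \emph{harmonic} if $\sum_{u \ni x} f(u) = 0$ for all $x$. Harmonic functions form $S^{(j-2,2)}$, and the functions $ab \mapsto \chi(a) + \chi(b)$ form a complement. We write $\bar{f}(u,v) = f(u) + f(v)$.

\begin{lemma} \label{coordinates}
An element of $H_{m+3,m}$ is equivalent to the following data, given for all positions of the remaining labels:
\begin{itemize}
\item for each labelled set of four points, a function $g(u,v) = g(v,u)$ on its three splittings into pairs, with sum zero;
\item for each set $G$ of five points and two labels $i, j$, a scalar $q_{ij} = -q_{ji}$.
\end{itemize}
These data are subject to two conditions. For disjoint $u, v \subset G$, let $g_i(u,v)$ be the value of $g$ when $u \cup v$ has label $i$ and the fifth point has label $j$, and define $g_j$ symmetrically. The first condition is that
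\begin{equation} \label{first condition}
g_i + g_j = \bar{s} \quad \text{for a (unique) harmonic function } s \text{ on } G .
\end{equation}
Put $h = (g_i - g_j)/2$, $\hat{h}(u) = \sum_{v \subset G \setminus u} h(u,v)$, and
\begin{equation} \label{Q}
Q_{ij}(u,v) = \hat{h}(u) + \hat{h}(v) - h(u,v) + \tfrac{3}{2} \big(s(u) - s(v)\big) + q_{ij} .
\end{equation}
The second condition is that for any three labels, say $1,2,3$, and disjoint $u,v,w$,
\begin{equation} \label{second condition}
\sum_{z \in w} Q_{12}^z(u,v) + \sum_{z \in u} Q_{23}^z(v,w) + \sum_{z \in v} Q_{31}^z(w,u) = 0,
\end{equation}
where the superscript is the position of the third label.
\end{lemma}

\begin{proof}
Let $\psi \in C^2$. We evaluate its coboundary on the three kinds of forests with three edges.

\medskip \noindent
\textbf{A tree on four points.} The values $\psi(\omega_u \omega_v)$, for $u$ and $v$ sharing a point, form a $1$-cochain on the octahedron whose vertices are the six pairs. The Arnold relations say that it is closed on four faces, and the conditions from the four stars say that it is closed on the other four. So $\psi(\omega_u \omega_v) = g(u) - g(v)$ for a unique function $g$ of sum zero. The path $\omega_{ab}\omega_{bc}\omega_{cd}$ then gives $g(ab) = g(cd)$, and we call this value $g(ab, cd)$.

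\medskip \noindent
\textbf{A path and an edge.} Let $Q(u,v) = \psi(\omega_u \omega_v)$, where the disjoint pairs $u, v \subset G$ have labels $i, j$. The forest $\omega_{ab}\omega_{ac}\omega_{de}$ gives
\[
Q(ac, de) - Q(ab, de) + g_i(ab, cd) - g_i(ac, bd) + g_i(ab, ce) - g_i(ac, be) = 0 .
\]
Thus $Q(u,v) - \hat{g}_i(u) + g_i(u,v)$ depends only on $v$. Exchanging the labels, $-Q(u,v) - \hat{g}_j(v) + g_j(u,v)$ depends only on $u$. Adding these and symmetrizing gives $g_i + g_j = \bar{s}$ for some function $s$. The sum of $s$ over the pairs in any four points is zero, so $s$ is harmonic. Then $\sum_{v \subset G \setminus u} s(v) = s(u)$, and hence $\hat{g}_i + \hat{g}_j = 4s$.

If $Q$ is given by \eqref{Q}, the two expressions above equal $\hat{h}(v) - s(v) + q_{ij}$ and $-\hat{h}(u) - s(u) - q_{ij}$, as required. The graph of disjoint pairs in $G$ is the Petersen graph, which is connected and not bipartite. So $s$ is unique, and $Q$ is unique up to the constant $q_{ij}$. The identity $Q_{ji}(v,u) = -Q_{ij}(u,v)$ amounts to $q_{ji} = -q_{ij}$.

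\medskip \noindent
\textbf{Three disjoint edges.} The forest $\omega_u \omega_v \omega_w$ gives \eqref{second condition}.
\end{proof}

The essential case is $m = 3$. Let $Y$ be the space of families $s = (s^z)_{z \in [6]}$ with $s^z$ harmonic on $[6] \setminus z$. By the branching rule,
\[
Y = \Ind_{S_5}^{S_6} S^{(3,2)} = Y_{42} \oplus Y_{33} \oplus Y_{321}, \qquad Y_\nu \cong S^\nu .
\]
A cocycle in $H_{6,3}$ gives a triple $s_1, s_2, s_3 \in Y$, where $s_l^z$ is the function in \eqref{first condition} when the label $l$ sits on $z$. The group $S_3$ permutes the triple.

\begin{lemma} \label{six points}
For every cocycle in $H_{6,3}$ we have $s_1 + s_2 + s_3 \in Y_{42}$. A triple with sum zero comes from a cocycle if and only if its entries lie in $Y_{33}$.
\end{lemma}

\begin{proof}
For $s \in Y$ put
\[
(Rs)^z(u) = \sum_{x \notin u \cup z} \bar{s}^x(u, v_x), \qquad v_x = [6] \setminus (u \cup \{x, z\}).
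\]
We claim that $R$ acts on $Y_{42}$, $Y_{33}$, $Y_{321}$ by the scalars $\rho = 4, -4, -1$.
\begin{itemize}
\item The elements of $Y_{42}$ are $s^z(ab) = f(ab) + \frac13 (f(az) + f(bz))$ with $f$ harmonic on $[6]$. Here $\bar{s}^z(u, v_x) = f(u) + f(v_x) - \frac13 f(xz) = \bar{s}^x(u, v_x)$, so $\rho = 4$.
\item The elements of $Y_{33}$ are $s^z(u) = \theta(u \cup z)$, where $\theta$ is a function on triples with $\sum_z \theta(u \cup z) = 0$ for all $u$. Such a $\theta$ changes sign under complementation. So $\bar{s}^x(u, v_x) = -\bar{s}^z(u, v_x)$ and $\rho = -4$.
\item The module $S^{(3,2,1)}$ does not occur in the functions on pairs or on triples. So on $Y_{321}$ we have $\sum_{x \notin u} s^x(u) = 0$ and $\sum_x s^x(v_x) = 0$, whence $\rho = -1$.
\end{itemize}
The argument giving \eqref{three labels}, applied to \eqref{first condition}, shows that $\gamma = s_1 + s_2 + s_3$ satisfies $\bar{\gamma}^x(u, v_x) = \bar{\gamma}^z(u, v_x)$. Hence $R\gamma = 4\gamma$, which proves the first statement.

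For the second we may assume that the entries lie in one $Y_\nu$, and look for a cocycle that is isotypic of type $S^\nu \boxtimes S^{(2,1)}$. Then $q = 0$, since the $q_{ij}$ involve only $S^{(6)}$ and $S^{(5,1)}$. Two solutions $g$ of \eqref{first condition} differ by a function on which $S_3$ acts by the sign. So the only candidate, on four points labelled $i$ and with each other label $l$ on a point $x_l$, is
\[
g = \tfrac13 \sum_{l \neq i} (\bar{s}_l - \bar{s}_i)^{x_l} .
\]
It satisfies \eqref{first condition} because the triple has sum zero. It remains to test \eqref{second condition}.

Put $t = s_2 - s_1$. For the labels $1, 2$ we find
\[
h^z(u, v_x) = \tfrac13 \bar{t}^{\,x}(u, v_x) + \tfrac16 \bar{t}^{\,z}(u, v_x), \qquad \hat{h}^z = \tfrac{\rho + 2}{3}\, t^z .
\]
Write $s(w,u) = \sum_{z \in w} s^z(u)$ and $\epsilon = (2\rho + 1)/6$. Then \eqref{Q} gives
\[
\sum_{z \in w} Q_{12}^z(u,v) = \epsilon \big( t(w,u) + t(w,v) \big) + \tfrac32 \big( s_3(w,u) - s_3(w,v) \big).
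\]
So \eqref{second condition} becomes $\Phi_{s_3}(u,v,w) + \Phi_{s_1}(v,w,u) + \Phi_{s_2}(w,u,v) = 0$, where
\[
\Phi_s(u,v,w) = \tfrac32 \big( s(w,u) - s(w,v) \big) + \epsilon \big( s(u,v) + s(u,w) - s(v,w) - s(v,u) \big).
\]
The triples in $Y_\nu$ with sum zero form an irreducible $S_6 \times S_3$-module, so it suffices to test $(-s, 0, s)$ for one $s \neq 0$. The condition then says that $\Phi_s$ is cyclically invariant. As $\Phi_s$ is antisymmetric in $u$ and $v$, this means that $\Phi_s$ is alternating. The alternating functions of $(u,v,w)$ form $S^{(4,1,1)} \oplus S^{(3,3)}$, by the plethysm $\sch_{111}[\sch_2] = \sch_{411} + \sch_{33}$.

\medskip \noindent
\textbf{Case $Y_{42}$.} Here $\epsilon = \frac32$, and harmonicity gives $\sum_{a \in u, z \in w} f(az) = f(v) - f(u) - f(w)$. So $s(w,u) = \frac13 (5f(u) + f(v) - f(w))$ and $\Phi_s = 2(f(v) - f(u))$. This is nonzero of type $(4,2)$, so it is not alternating.

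\medskip \noindent
\textbf{Case $Y_{321}$.} Here $\epsilon = -\frac16$ and $s(w,u) = -s(v,u)$. The sum $\Sigma = s(w,u) + s(u,v) + s(v,w)$ is alternating, hence zero. So $\Phi_s = \frac43 \Sigma - s(v,w) = -s(v,w)$. This is nonzero, since four scalars whose pairwise sums vanish are zero. Being of type $(3,2,1)$, it is not alternating.

\medskip \noindent
\textbf{Case $Y_{33}$.} Here $s(w,u) = -s(v,u) = -s(w,v)$, so $\Phi_s = 3s(w,u)$ is alternating.
\end{proof}

\begin{proposition} \label{gap three}
Let $H'$ be the complement in $H_{m+3,m}$ of the part on which $S_m$ acts by the sign. As an $S_{m+3} \times S_m$-module, $H'$ is the direct sum of
\[
S^{(m+1,2)} \boxtimes S^{(m)}, \qquad S^{(m+3)} \boxtimes S^{(m-1,1)} \ \text{ if } m \geqslant 3, \qquad S^{(3,3)} \boxtimes S^{(2,1)} \ \text{ if } m = 3 .
\]
\end{proposition}

\begin{proof}
We find the image and the kernel of the equivariant map sending a cocycle in $H'$ to its family $s$ of harmonic functions. Note that fixing the positions of all but $j$ labels gives a cocycle in $H_{j+3,j}$.

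\medskip \noindent
\textbf{Step 1: for $m \neq 3$, the family $s$ is $S_m$-invariant.} This is clear for $m = 2$. For $m \geqslant 4$ it suffices to show that $s_1 = s_2 = s_3$ on any three labels, and for this we may take $m = 4$.

For distinct labels $i, j$, the functions attached to the other two labels form an element $s_{ij} \in \Ind_{S_5}^{S_7} S^{(3,2)} = \Ind_{S_6}^{S_7} Y$, where the last induction records the position of $j$. By Lemma \ref{six points},
\[
s_{ij} = \alpha_j + \beta_{ij}, \qquad \alpha_j \in \Ind Y_{42}, \quad \beta_{ij} \in \Ind Y_{33}, \quad \sum_{i \neq j} \beta_{ij} = 0 .
\]
We must show that $\beta = 0$. We may assume that the cocycle is $S_7$-isotypic of type $\lambda = (4,3)$ or $(3,3,1)$. In both cases the isotypic part of $\Ind Y$ is $S^\lambda \otimes k^2$, with basis of $k^2$ indexed by the two standard tableaux of shape $\lambda/(3,2)$. The passage from $s_{ij}$ to $s_{ji}$ acts on $k^2$ by Young's seminormal matrix, whose off-diagonal entries are nonzero.

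For $\lambda = (3,3,1)$ we have $\alpha = 0$, and $s_{ji}$ has no component in $\Ind Y_{321}$. So $\beta_{ij} = 0$. For $\lambda = (4,3)$ the two boxes have contents $3$ and $1$, so $\alpha_i = -\frac12 \alpha_j + c\, \beta_{ij}$ in $S^\lambda$, with a fixed $c \neq 0$. Summing over $i \neq j$ gives $\sum_{i \neq j} \alpha_i = -\frac32 \alpha_j$ for all $j$. This forces $\alpha = 0$, and then $\beta = 0$.

\medskip \noindent
\textbf{Step 2: the invariant part of the image.} An invariant family is determined by the functions attached to the labels $1,2$, which form an element of $kS_n \otimes_{kS_5} S^{(3,2)}$. This element is symmetric in the other labels, and by Lemma \ref{six points} it is of type $(4,2)$ with respect to each of them. So the Jucys--Murphy elements $X_6, \ldots, X_n$, acting on $kS_n$ from the right, multiply it by $3, 4, \ldots, n-3$. Boxes with these contents can only be added to $(3,2)$ along the first row. Hence the invariant part of the image is at most one copy of $S^{(n-2,2)}$.

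This copy occurs. Given any function $f$ on the pairs in $[n]$, let $g$ be $\bar{f}$ minus its mean over the three splittings, regardless of labels, and let $q = 0$. Then \eqref{first condition} holds with $s$ twice the harmonic part of $f|_G$. The left side of \eqref{second condition} is alternating in $(u,v,w)$, and it depends $S_6$-equivariantly on the restriction of $f$ to the six points. It vanishes, because neither $S^{(4,1,1)}$ nor $S^{(3,3)}$ occurs in the functions on pairs.

Together with Lemma \ref{six points}, these two steps show that the image is the sum of the first and third modules in the statement.

\medskip \noindent
\textbf{Step 3: the kernel.} If $s = 0$, then $S_m$ acts on $g$ by the sign, so $g = 0$ for a cocycle in $H'$. Thus $Q_{ij} = q_{ij}$. For $m = 2$ the group $S_2$ acts on $q$ by the sign, and the kernel is zero. Let $m \geqslant 3$. Exchanging a point of $v$ with a point of $w$ in \eqref{second condition} shows that
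\[
r_{123} = q_{12}^z + q_{13}^z
\]
does not depend on $z$, and similarly for any three labels. If all $r_{ijl}$ vanish, then $S_m$ acts on $q$ by the sign. So $q \mapsto r$ is injective on our kernel.

We claim that $r$ does not depend on the positions of the remaining labels. We may take $m = 4$. Then $r$ is a function of one of seven points, so it suffices to show that a solution $q$ of type $S^{(6,1)}$ is zero. Such a solution has the form $q_{ij} = \sum_{l \neq i,j} f_{ijl}(x_l)$, where $x_l$ is the position of $l$ and each $f_{ijl}$ has sum zero. By $q_{ji} = -q_{ij}$ and the independence of $z$, the family $f_{ijl}$ is alternating in its indices. Now \eqref{second condition} reads
\[
f_{123} = 2 (f_{124} + f_{234} + f_{314}).
\]
Put $F_4 = f_{123}$, $F_3 = -f_{124}$, $F_1 = -f_{234}$ and $F_2 = -f_{314}$. This equation and its permutations become $F_j = -2 \sum_{i \neq j} F_i$, whose only solution is zero. The claim follows.

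So $S_n$ acts trivially on $r$, and hence on the kernel. The kernel therefore consists of the constants $q_{ij} = -q_{ji}$ with $q_{ij} + q_{jl} + q_{li} = 0$. These form $S^{(m-1,1)}$.
\end{proof}

\section{Refined correspondences for $\CA$, $\SA$ and $\FA$}

\subsection{$\CA$ and $\SA$}

We decompose along the eigenvalue $1$ of $\kappa$. In characteristic $0$ this is the harmonic decomposition of Cuntz and Quillen \cite{CQ}.

\begin{proof}[Proof of Theorem \ref{main cyclic}]
Let $M$ be as in Proposition \ref{cyclic presentation}, and put $u = db$ and $v = bd$. Both vanish on $M_0$. Since $uv = vu = 0$, the last relation of \eqref{Dwyer-Kan} on $M_n$, $n \geqslant 1$, reads
\begin{equation} \label{additive}
\big(1 - (1-u)^n\big) + \big(1 - (1-v)^{n+1}\big) = 0 .
\end{equation}
Multiplying by $u$ and by $v$ shows that each is killed by a nonzero polynomial, and hence so is $u + v = 1 - \kappa$. This operator commutes with $b$ and $d$, and for $\SA$ we have $y \kappa y = \kappa^{-1}$. So $M$ is naturally the direct sum of a regular part, on which $1 - \kappa$ is invertible, and a singular part, on which it is nilpotent in each degree.

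\medskip \noindent
\textbf{Regular part.} The operators $(1-\kappa)^{-1}u$ and $(1-\kappa)^{-1}v$ are complementary idempotents. With $Z_n = dM_{n-1}$, it follows that $b$ is injective on $Z_n$, that $M_n = Z_n \oplus bZ_{n+1}$, and that $d(bz) = (1-\kappa)z$ for $z \in Z_n$. Conversely, these formulas define $M$ from any spaces $Z_n$ with operators $\kappa$ for which $1 - \kappa$ is invertible. Relation \eqref{additive} says exactly that $\kappa^n = 1$ on $Z_n$. In particular $Z_1 = 0$, so $M_0 = 0$. For $\SA$, giving $y$ amounts to giving an involution of each $Z_n$ that inverts $\kappa$ and equals $-1$ on $Z_2$. So the regular part is $\prod_{n \geqslant 2} R_n \Mod$.

\medskip \noindent
\textbf{Singular part.} Now $u$ and $v$ are nilpotent. Write $n = p_n n'$. Then $1 - (1-u)^n$ is $u^{p_n}$ times a polynomial in $u$ with constant term $n' \neq 0$. So \eqref{additive} implies $u^{p_n + 1} = v^{p_{n+1} + 1} = 0$, and reduces to
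\begin{equation} \label{reduced}
n' u^{p_n} + (n+1)' v^{p_{n+1}} = 0 .
\end{equation}
Conversely, \eqref{reduced} implies the same vanishing, and hence \eqref{additive}. Since $(n')^{p_n} = n'$ in $k$, multiplying $b|_{M_n}$ by $n'$ turns \eqref{reduced} into \eqref{biserial}. This proves (1). It also proves (3), because $n' = 1$ in $k$ when $p = 2$.

Let $\C = \SA$ and $p \neq 2$. Before rescaling $b$, let $z$ be the unipotent square root of $\kappa$, which is a polynomial in $\kappa$ in each degree, and put $d' = z^{-1} d$. Then $y d' = -d' y$. The pair $(b, d')$ satisfies \eqref{reduced}, since $\kappa u^{p_n} = u^{p_n}$ and $\kappa v^{p_{n+1}} = v^{p_{n+1}}$. This substitution is reversible: with $\xi = bd' + d'b = z^{-1} - z$ one has $z = -\xi/2 + (1 + \xi^2/4)^{1/2}$, and replacing $\xi$ by $-\xi$ inverts $z$. Splitting each $M_n$ into the eigenspaces of $y$ now gives (2).
\end{proof}

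\subsection{$\FA$}

The functor $D \mapsto \Delta(D)$ is exact and left adjoint to $\Hom(\Delta_n, -)$. So there is a spectral sequence
\begin{equation} \label{spectral}
\Ext^i_{kS_n}\big(D, \Ext^j(\Delta_n, V)\big) \Longrightarrow \Ext^{i+j}(\Delta(D), V).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main quiver}]
The space $\Hom(\Delta_n, L(E))$ is $E$ if $m = n$, and is zero otherwise. By \eqref{spectral}, Lemmas \ref{resolution}--\ref{singular target} and Proposition \ref{gap two}, for every $D \in \Irr(S_n)$,
\begin{equation} \label{standard source}
\Ext^1(\Delta(D), L(E)) \cong
\begin{cases}
\Ext^1_{kS_n}(D, E), & m = n, \\
\Hom_{kS_n}(D, \Theta(E)), & m = n-1, \\
k, & m = n-2, \ D \text{ trivial}, \ E \text{ exceptional}, \\
0, & \text{otherwise.}
\end{cases}
\end{equation}
This settles the case of regular $D$.

Let $D = \sgn_n$. Every map $\Delta(\sgn_n) \to L(E)$ kills $L_{n+1}$, so \eqref{Koszul} gives an exact sequence
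\begin{align*}
0 \to \Hom(L_{n+1}, L(E)) &\to \Ext^1(L_n, L(E)) \\
&\to \Ext^1(\Delta(\sgn_n), L(E)) \xrightarrow{\ \mathrm{res}\ } \Ext^1(L_{n+1}, L(E)).
\end{align*}
For $m > n$ the third term is zero, and we obtain (1) and (5). Two cases remain.

\medskip \noindent
\textbf{Case $m = n$.} Let $W$ be an extension of $L_n$ by $L(E)$, and put $F = W[n]$. The natural map $\Delta(F) \to W$ is onto, and its kernel $K$ vanishes on sets of size at most $n$. By \eqref{Koszul}, $\dim K[n+1] = 1 + \dim \Hom_{kS_n}(\sgn_n, E)$. On the other hand, Lemma \ref{two-term} and the description of $H_{n+1,n}$ give
\[
K[n+1] = \Hom(\Delta_{n+1}, K) \subseteq \Hom(\Delta_{n+1}, \Delta(F)) \cong \Hom_{kS_n}(\sgn_n, F).
\]
So $F \to \sgn_n$ has a section. The induced map $\Delta(\sgn_n) \to W$ kills $L_{n+1}$, which is not a composition factor of $W$. Hence $W$ splits.

\medskip \noindent
\textbf{Case $m < n$.} Here $\Ext^1(L_n, L(E))$ is the kernel of $\mathrm{res}$. By the same sequence for $n+1$, the target of $\mathrm{res}$ embeds in $\Ext^1(\Delta(\sgn_{n+1}), L(E))$. By \eqref{standard source} this vanishes unless $p = 2$, $m = n-1$ and $E$ is exceptional, and then it is one-dimensional. It remains to show that $\mathrm{res} \neq 0$ in that situation.

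Let $\nabla(X)$ be the space of $S_m$-equivariant functions from the maps $X \to [m]$ to $E$ that vanish on non-surjective maps. It is an $\FA$-module under $(f\xi)(h) = \xi(hf)$. We have $\nabla[m] = E$, and every nonzero submodule is nonzero on $[m]$. So $L(E) \subseteq \nabla$ and $\Hom(L_{m+2}, \nabla) = 0$. Hence the connecting map
\[
\Hom(L_{m+2}, \nabla/L(E)) \longrightarrow \Ext^1(L_{m+2}, L(E))
\]
is injective. By naturality, it suffices to find a map $\Delta(\sgn_{m+1}) \to \nabla/L(E)$ that is nonzero on $L_{m+2}$.

Let $\epsilon_i \in E$ be the image of the $i$-th basis vector of $k^m$. Define $\xi \in \nabla[m+1]$ by $\xi(h) = \epsilon_i$, where $i$ is the value taken twice by the surjection $h$. It is $S_{m+1}$-invariant, and $\nabla/L(E)$ vanishes on smaller sets. As $p = 2$, it defines a map $\Delta(\sgn_{m+1}) \to \nabla/L(E)$. This map sends the generator of $L_{m+2}[m+2]$ to the class of
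\[
\eta: h \longmapsto \sum_{x \in [m+2]} \xi\big(h|_{[m+2] \setminus x}\big).
\]
The function $\eta$ is $S_{m+2}$-invariant, and $\eta(h) = 3\epsilon_i \neq 0$ if the surjection $h$ takes the value $i$ three times. But $L(E)[m+2] = \Ind_{S_m \times S_2}^{S_{m+2}}(E \boxtimes k)$ has no nonzero invariants. So the class of $\eta$ is nonzero, as required.

\medskip \noindent
\textbf{The monoid $T_\ell$.} Every nonempty set of size at most $\ell$ is a retract of $[\ell]$. So $kT_\ell$-modules are equivalent to modules over the full subcategory of $\FA$ on these sets, and the irreducible ones are the restrictions of the $L(D)$ with $n \leqslant \ell$. For $n \leqslant \ell$, the resolution in Lemma \ref{resolution} restricts to a projective resolution. Thus \eqref{standard source} remains valid. For $n = \ell$, every $\Delta(D)$ restricts to an irreducible module, and \eqref{standard source} is the answer. For $n < \ell$, the arguments above for $D = \sgn_n$ use only sets of size at most $n+1$, and apply unchanged.
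\end{proof}

The triangular decomposition of \cite[Theorem 6.8]{Li} turns out to be special to characteristic $0$.

\begin{corollary}
The projective covers of the modules $L_n$ have only singular composition factors if and only if $p = 0$.
\end{corollary}

\begin{proof}
If $p = 0$, then $\Delta(\sgn_n)$ is a direct summand of $k\FA([n], -)$, so it is the projective cover of $L_n$. If $p = 2$, Theorem \ref{main quiver}(4) gives an arrow from $L_5$ to a regular vertex. If $p$ is odd, then $\sgn_p$ is not projective and has no self-extensions. So there is a nonsplit extension $F$ of $\sgn_p$ by a regular $E$, and $\Delta(F)$ has top $L_p$ and contains $L(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main relations}]
The map defining $\Theta(S^\mu)$ has source and target with Frobenius characteristics $\sch_1 \sch_\mu$ and $\sch_2 \sch_{\mu/1}$. Its kernel is $\Hom_{kS_m}(S^\mu, H_{m+1,m})$, which involves only the sign representation, while the target does not involve it. So the list of arrows follows from Theorem \ref{main quiver}.

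The modules $\Delta(\sgn_{n+j})$, $j \geqslant 0$, form a minimal projective resolution of $L_n$. This gives $\Ext^2$ for $\lambda = (1^n)$; note that $\sch_{(1^n)}$ does not occur in (2). Now let $\lambda$ be regular. By \eqref{spectral},
\[
\Ext^2(L_\lambda, L_\mu) \cong \Hom_{kS_n}\big(S^\lambda, \Ext^2(\Delta_n, L_\mu)\big).
\]
By Lemmas \ref{resolution}--\ref{singular target}, this vanishes unless $m = n-2$, or $m = n-3$ and $\mu$ is regular. In the latter case Lemma \ref{two-term} and Proposition \ref{gap three} give (3).

Let $m = n-2$. By \eqref{Koszul} and Lemma \ref{singular target}, $\Ext^2(\Delta_n, L_\mu) \cong \Ext^2(\Delta_n, \Delta(S^\mu))$ also when $\mu$ is singular. The two terms of the complex in Lemma \ref{two-term} have characteristics
\[
(\sch_3 + \sch_{21})\, \sch_{\mu/1} \qquad \text{and} \qquad \sch_{21}\, \sch_{\mu/1} + \sch_{11}[\sch_2]\, \sch_{\mu/2} + \sch_2[\sch_2]\, \sch_{\mu/11} .
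\]
Indeed, the first comes from an edge and an unlabelled point. In the second, a block of size three contributes $\sch_{21}$, and exchanging two blocks of size two acts on $A_\pi$ by $-1$. We have $\sch_{11}[\sch_2] = \sch_{31}$ and $\sch_2[\sch_2] = \sch_4 + \sch_{22}$.

The kernel of this complex is $\Ext^1(\Delta_n, \Delta(S^\mu))$. For regular $\mu$ it has characteristic $\varepsilon_\mu$ by Proposition \ref{gap two}. For $\mu = (1^m)$, by \eqref{Koszul} and Lemma \ref{singular target} it is $\Ext^1(\Delta_n, L_{n-1}) \cong \Theta(\sgn_{n-1}) \cong S^{(3, 1^{m-1})}$. Taking the Euler characteristic gives (2).

All resolutions used here restrict to projective resolutions over $kT_\ell$, so the same formulas hold for that algebra. Finally, a path of length two that lowers the size by three must use an arrow $(j) \to (j-2)$. So there is no such path from $(3,3)$ to $(2,1)$. By (3) there is a minimal relation between these vertices, and it cannot be quadratic.
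\end{proof}

\end{document}
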